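\documentclass[10pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\T{{\mathbb T}}
\newcommand\Hp{{\mathcal H}}

\begin{document}
\title[Generalized K\"ahler solvmanifolds]{A short proof of the Fino--Tomassini theorem on generalized K\"ahler solvmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that in each even dimension at least six there is a compact solvmanifold with a non-trivial invariant twisted generalized K\"ahler structure and with no K\"ahler metric. In suitable coordinates both complex structures are constant, and the generalized K\"ahler equations reduce to the Cauchy--Riemann equations for the coordinate of the upper half-plane.
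\end{abstract}
\maketitle

\section{Introduction}

Generalized K\"ahler geometry was developed by Gualtieri \cite{Gu} as a part of Hitchin's generalized geometry \cite{Hi}. In its bi-Hermitian form, which goes back to \cite{GHR}, it deals with a metric $g$ and two orthogonal complex structures $J_\pm$ whose torsion $3$-forms are closed and opposite. K\"ahler metrics are the case $J_-=\pm J_+$, and one looks for compact examples which have no K\"ahler metric at all.

Cavalcanti \cite{Ca} showed that tori are the only nilmanifolds with an invariant generalized K\"ahler structure. Solvmanifolds behave differently. Apostolov and Gualtieri \cite{AG} found such structures on the Inoue surfaces of type $S^0$ \cite{In}, which are solvmanifolds \cite{Ha}. Fino and Tomassini \cite{FT} then proved that \emph{there is a compact six-dimensional solvmanifold which has a non-trivial invariant twisted generalized K\"ahler structure but no K\"ahler metric}. Their manifold fibres in $2$-tori over an Inoue surface, has first Betti number one, and has analogues in all higher even dimensions.

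The proof in \cite{FT} starts from the structure equations of a Lie algebra. It checks integrability by differentiating six complex $1$-forms, computes the two torsion forms in an invariant coframe, and assembles a lattice from lattices in two smaller groups. Fino and Paradiso \cite{FP} later placed the structure in a classification of six-dimensional generalized K\"ahler almost abelian Lie groups. Brienza and Fino \cite{BF} recovered the known solvmanifold examples as mapping tori, computing Nijenhuis tensors in a moving frame and using the cohomology sequence of a mapping torus.

In Section 3 we prove the whole theorem, in all dimensions at once, without frames or structure equations. We identify the group with $\Hp\times\C\times\C^n$, where $\Hp=\{x+iy : y>0\}$, so that left translations are affine maps and $J_\pm$ are constant. Integrability then needs no verification. Each fundamental form is a closed $(1,1)$-form plus $y$ times another one, and the generalized K\"ahler equations follow from the single identity
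$$
d^c_\pm y=\mp dx .
$$

The manifold and the structure are those of \cite{FT}, and the ingredients have precedents in the study of Inoue surfaces. The metric on $\Hp\times\C$ is Tricerri's \cite{Tr}, and the idea of reversing the complex structure on one factor is used in \cite{AG}. The closest computation is that of Streets and Wang \cite[Proposition 2.3]{SW}, who verify the generalized K\"ahler equations in coordinates on $\Hp^s\times\C^s$, for Oeljeklaus--Toma manifolds. Integration of the torsion over a $3$-torus appears in \cite[Section 3]{BF}. Our contribution is to carry out the entire construction of \cite{FT}, including the lattice and left-invariance, in one such coordinate system.

One point in the original statement needs correction. The group defined by the structure equations of \cite{FT} is not isomorphic to the group in which the lattice is constructed there, and in fact it has no lattice. We work with the second group. Remark \ref{rem:FT}, which is not used in the proof, explains this and shows that our structure is left-invariant for both. In the last section the same argument gives the non-compact example of \cite{FT}.

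\section{Preliminaries}

We use the bi-Hermitian description of \cite[Chapter 6]{Gu} (see also \cite{AG}). A \emph{generalized K\"ahler structure} is a triple $(J_+,J_-,g)$, where $g$ is a Riemannian metric and $J_\pm$ are integrable $g$-orthogonal complex structures, such that
\begin{equation}\label{GK}
H:=d^c_+F_+=-d^c_-F_-\,,\qquad dH=0 .
\end{equation}
Here $F_\pm=g(J_\pm\cdot,\cdot)$ and $d^c_\pm=i(\overline\partial_\pm-\partial_\pm)$. The structure is \emph{non-trivial} if $J_-\neq\pm J_+$, and \emph{twisted} if its \emph{torsion} $H$ is not exact.

On any complex manifold $d^c$ is a real operator which satisfies the Leibniz rule, and it has the following two properties.
\begin{enumerate}
\item[(a)] If $\beta$ is a closed $(1,1)$-form, then $d^c\beta=0$. Indeed $\partial\beta$ and $\overline\partial\beta$ have different types, so both vanish.
\item[(b)] If $f=u+iv$ is holomorphic, then $d^cv=-du$. This is the imaginary part of $d^cf=-i\,df$.
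\end{enumerate}

A \emph{solvmanifold} is a quotient $\Gamma\backslash G$ of a simply connected solvable Lie group by a \emph{lattice}, that is, a discrete cocompact subgroup. Left-invariant tensors on $G$ descend to $\Gamma\backslash G$, where they are called \emph{invariant}.

\section{The compact example}

Fix $n\geq1$; dimension six corresponds to $n=1$. Fix also a matrix $A\in SL(3,\Z)$ with a real eigenvalue $c>1$ and two non-real eigenvalues $\alpha,\overline\alpha$, for instance the companion matrix of $X^3-X-1$. Then $c|\alpha|^2=1$. Choose a logarithm of $\alpha$ to define $\alpha^t$, write $i^t=e^{i\pi t/2}$, and let
$$
G=\R\ltimes_\varphi V,\qquad V=\R\times\C\times\C^n,\qquad
\varphi(t)(x,z,w)=(c^tx,\ \alpha^tz,\ i^tw),
$$
with product $(t,v)(t',v')=(t+t',v+\varphi(t)v')$. This is a simply connected solvable Lie group of dimension $2n+4$.

Setting $y=c^t$ and $\tau=x+iy$ identifies $G$ with $\Hp\times\C\times\C^n$. Left translation by $(s,x_0,z_0,w_0)$ becomes
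\begin{equation}\label{left}
(\tau,z,w)\longmapsto(c^s\tau+x_0,\ \alpha^sz+z_0,\ i^sw+w_0).
\end{equation}

\begin{lemma}\label{lattice}
The group $G$ has a lattice $\Gamma=\Z\ltimes\Lambda$, where $\Lambda$ is a lattice in $V$.
\end{lemma}

\begin{proof}
Identify $\R^3$ linearly with $\R\times\C$ so that $A$ takes its real normal form $(x,z)\mapsto(cx,\alpha z)$. Then $\Z^3$ becomes a lattice $\Lambda_0\subset\R\times\C$ which this map sends onto itself. Hence $\Lambda=\Lambda_0\times\Z[i]^n$ satisfies $\varphi(1)\Lambda=\Lambda$, and $\Gamma=\Z\ltimes\Lambda$ is a discrete subgroup of $G$. It is cocompact: acting on $(t,v)$, the factor $\Z$ moves $t$ into $[0,1]$, and then $\Lambda$ moves $v$ into a fixed parallelepiped without changing $t$.
\end{proof}

\begin{prop}\label{topology}
The solvmanifold $M=\Gamma\backslash G$ fibres over an Inoue surface with fibre $\T^{2n}$, and $b_1(M)=1$.
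\end{prop}

\begin{proof}
Dividing first by $\Z[i]^n$, we see that $M$ is the quotient of $(\Hp\times\C)\times\T^{2n}$ by the diagonal action \eqref{left} of $\Z\ltimes\Lambda_0$. On $\Hp\times\C$ this is the free and properly discontinuous action which defines the Inoue surface \cite{In}. So forgetting $w$ gives the fibration.

Since $G$ is simply connected, $H^1(M,\R)=\operatorname{Hom}(\Gamma,\R)$. The commutator of $1\in\Z$ with $\lambda\in\Lambda$ is $\varphi(1)\lambda-\lambda$. These elements form a subgroup of finite index in $\Lambda$, because $1$ is not an eigenvalue of $\varphi(1)$. Thus every homomorphism $\Gamma\to\R$ vanishes on $\Lambda$, and $H^1(M,\R)=\operatorname{Hom}(\Z,\R)=\R$.
\end{proof}

The first Betti number of a compact K\"ahler manifold is even, which gives

\begin{cor}
No complex structure on $M$ has a K\"ahler metric.
\end{cor}

We come to the main theorem.

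\begin{theorem}[Fino--Tomassini]\label{main}
For every $n\geq1$, the compact non-K\"ahler solvmanifold $M$ of dimension $2n+4$ has an invariant generalized K\"ahler structure which is non-trivial and twisted.
\end{theorem}

\begin{proof}
Let $J_\pm$ be the complex structure on $G$ with holomorphic coordinates $(x\pm iy,z,w)$. The two structures are opposite on the factor $\Hp$ and equal on the other factors, so they commute and $J_-\neq\pm J_+$. Both are orthogonal for
\begin{equation}\label{metric}
g=\frac{dx^2+dy^2}{y^2}+y\,|dz|^2+|dw|^2 .
\end{equation}
The maps \eqref{left} are holomorphic for both, since $c^s$ and $x_0$ are real. They also preserve each summand of $g$; for the middle one this is the relation $c|\alpha|^2=1$. So $(J_+,J_-,g)$ is left-invariant and descends to $M$.

The fundamental forms are $F_\pm=\pm\sigma+y\,\eta+\kappa$, where $\sigma=y^{-2}dx\wedge dy$ and $\eta,\kappa$ are the standard K\"ahler forms of $\C$ and $\C^n$. The forms $\sigma,\eta,\kappa$ are closed and of type $(1,1)$ for both structures. By (a) and (b),
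\begin{equation}\label{key}
d^c_\pm F_\pm=d^c_\pm y\wedge\eta=\mp\,dx\wedge\eta .
\end{equation}
Hence \eqref{GK} holds, with the closed form $H=-dx\wedge\eta$.

Finally, $(x,z)\mapsto(x+i,z,0)$ induces a map from the $3$-torus $(\R\times\C)/\Lambda_0$ to $M$, which pulls $H$ back to a volume form. By Stokes' theorem $H$ is not exact on $M$.
\end{proof}

\begin{rem}\label{rem:FT}
Let $n=1$. Then $G$ is the group with product $*$ in the proof of \cite[Lemma 3.1]{FT}, and $\Gamma$ is the lattice constructed there, so $M$ is the manifold of \cite[Theorem 3.5]{FT}. That theorem, however, is phrased in terms of a group $S_{1,\pi/2}$, whose structure equations define
$$
S_{1,\pi/2}=\R\ltimes_\psi V,\qquad \psi(t)(x,z,w)=(e^tx,\ e^{-t/2}z,\ i^tw).
$$
The rotation of the $z$-plane is missing here, and as a result $S_{1,\pi/2}$ has no lattice.

Indeed, by the lattice criterion for almost abelian groups \cite{Bo}, a lattice would make $\psi(t)$ conjugate to a matrix in $SL(5,\Z)$ for some $t\neq0$. The eigenvalues of this matrix would be $r,r,r^{-2},i^t,i^{-t}$, with $r=e^{-t/2}\neq1$. Every Galois conjugate of $r$ is then a double eigenvalue, and the only possible double eigenvalues besides $r$ are the rational numbers $\pm1$. So $r$ is rational. But a positive rational eigenvalue of a matrix in $SL(5,\Z)$ equals $1$, a contradiction.

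The theorem must therefore be read with $G$ in place of $S_{1,\pi/2}$. This does not change the geometric structure. Put $y=e^t$ to identify $S_{1,\pi/2}$ with $\Hp\times\C\times\C$. Its left-invariant coframe used in \cite{FT} is given by
$$
e^1\pm ie^2=\frac{dx\pm i\,dy}{y}\,,\qquad e^3+ie^4=\sqrt y\,dz\,,\qquad e^5+ie^6=i^{-t}dw .
$$
These are unitary $(1,0)$-coframes for our $(J_\pm,g)$. So $(J_+,J_-,g)$ is exactly the structure written down in \cite{FT}, and it is left-invariant for both groups.
\end{rem}

\section{The non-compact homogeneous example}

The group considered in \cite[Section 4]{FT} is $L=\R\ltimes(\R\times\C^2)$, where $t$ acts by $(x,z)\mapsto(e^tx,e^{-t/2}z)$. It is not unimodular, so it has no lattice \cite[Lemma 6.2]{Mi}.

\begin{prop}[Fino--Tomassini]
There is a non-trivial left-invariant generalized K\"ahler structure on $L$ for which both $(J_\pm,g)$ are locally conformally K\"ahler.
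\end{prop}

\begin{proof}
Setting $y=e^t$ identifies $L$ with $\Hp\times\C^2$, and left translations become $(\tau,z)\mapsto(e^s\tau+x_0,e^{-s/2}z+z_0)$. Define $J_\pm$ and $g$ as in the proof of Theorem \ref{main}, with $z\in\C^2$ and with $w$ omitted. They are left-invariant for the same reasons. Now $F_\pm=\pm\sigma+y\,\eta$, where $\eta$ is the standard K\"ahler form of $\C^2$, and \eqref{key} holds unchanged. Moreover $y^{-1}F_\pm=\pm y^{-3}dx\wedge dy+\eta$ is closed, so $y^{-1}g$ is K\"ahler for both $J_+$ and $J_-$.
\end{proof}

\end{document}
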